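\documentclass{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{proposition}{Proposition}[subsection]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{example}[proposition]{Example}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\id}{id}
\newcommand{\kk}{\Bbbk}
\newcommand{\A}{\mathbb A}
\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\OOO}{\mathcal O}
\newcommand{\AAA}{\mathcal A}
\newcommand{\GGG}{\mathcal G}
\newcommand{\YYY}{\mathcal Y}
\newcommand{\fa}{\mathfrak a}
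\renewcommand{\phi}{\varphi}
\newcommand{\name}[1]{\textsc{#1}}
\newcommand{\ps}{\par\smallskip}

\title[Automorphisms among endomorphisms]{A short proof that the automorphisms of an affine variety are locally closed among its endomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This note gives an elementary proof of the theorem of \name{Furter} and \name{Kraft} that, for an affine variety $X$, the ind-group $\Aut(X)$ is a locally closed ind-subvariety of $\End(X)$. The proof uses \name{Dickson}'s Lemma, the rank of a matrix and \name{Cramer}'s rule. It needs no effective degree bounds and no normalization, and it works in every characteristic.

As complements, we show that the theorem fails for non-commutative algebras, and we shorten the proof of the same authors' example of a proper closed subgroup of a connected ind-group with the full Lie algebra.
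\end{abstract}

\maketitle

\section*{Introduction}

The idea of treating the automorphisms of affine space as an infinite-dimensional algebraic group is due to \name{Shafarevich} \cite{Sh66}. For an affine variety $X$ there are two candidates for such a structure on $\Aut(X)$. One may record an automorphism together with its inverse, which gives a closed subset of $\End(X)\times\End(X)$, or one may regard it simply as a point of $\End(X)$. To compare the two, one has to control the inverse of an automorphism of given degree. For $X=\A^n$ this is done by the inequality $\deg\phi^{-1}\leq(\deg\phi)^{n-1}$, see \cite{BCW82}.

The general case was settled by \name{Furter} and \name{Kraft} \cite[Theorems~5.1.1 and 5.2.1]{FK18}. They start from \name{Dub\'e}'s doubly exponential bound for the degrees in a reduced Gr\"obner basis \cite{Du90}. Elimination theory turns it into bounds for the kernel and for the inverse of a comorphism, and linear algebra then shows that $\Aut(X)$ is locally closed. To identify the two structures one also has to know that a family of endomorphisms with invertible members is invertible. This is \cite[Proposition~3.3.2]{FK18}, proved for irreducible $X$ by normalization and two forms of \name{Zariski}'s Main Theorem. A recent proof of this fact for all varieties, by \name{Cantat}, \name{Kraft}, \name{Regeta} and \name{van Santen} \cite[Appendix]{CKRS26}, again goes through normalization and \name{Zariski}'s Main Theorem.

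We show that both ingredients can be dropped. Instead of estimating each endomorphism separately, we regard an irreducible family of them as a single algebra homomorphism $\Phi$. If a dense set of members is not dominant, then $\Phi$ has a nonzero kernel. If a dense set of members is invertible, then $\Phi$ is generically surjective. Either fact amounts to finitely many linear dependences, and a linear dependence persists at \emph{every} point of the family. This gives the openness, the closedness and a bound for the degree of the inverse together. The price is that the bound is not explicit.

The tools are classical. Passing between a dense set of fibers and the generic fiber is the method of \cite[\S9]{Gr66}, see in particular Proposition~9.6.1 there. The form of generic freeness which we use is essentially due to \name{Hochster} and \name{Roberts} \cite[Lemma~8.1]{HR74}, and proving such statements by leading monomials is a known technique, cf.\ \cite[Section~10.1]{Ke11}. We include the proof, which takes a few lines. The rank argument is close to \cite[Lemma~5.3.3]{FK18}, and \name{Cramer}'s rule is applied in the same way to the units of an algebra in \cite[Section~4.2]{FK18}. Our contribution is the observation that these tools suffice. No result of the papers just cited is assumed.

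\section*{Outline and Main Results}

\subsection{The main theorem}
We work over an algebraically closed field $\kk$. Varieties are reduced, but may be reducible. We write $\Dom(X)\subseteq\End(X)$ for the set of dominant endomorphisms.

\begin{theorem}[\name{Furter--Kraft}]\label{main.thm}
Let $X$ be an affine variety.
\begin{enumerate}
\item $\Dom(X)$ is open in $\End(X)$, and $\Aut(X)$ is closed in $\Dom(X)$.
\item The locally closed ind-subvariety $\Aut(X)\subseteq\End(X)$ is an affine ind-group, and $\phi\mapsto(\phi,\phi^{-1})$ maps it isomorphically onto the closed ind-subvariety
\[
\AAA(X):=\{(\phi,\psi)\mid\phi\circ\psi=\psi\circ\phi=\id\}\subseteq\End(X)\times\End(X).
\]
\item For every ind-variety $\YYY$, the morphisms $\YYY\to\Aut(X)$ correspond bijectively to the automorphisms of $\YYY\times X$ over $\YYY$.
\end{enumerate}
\end{theorem}

The key step is Proposition~\ref{family.prop}, and the theorem is deduced from it in Section~\ref{proof.subsec}.

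\subsection{Two complements}
Here $\kk$ has characteristic zero. Neither complement is used in the proof of the main theorem.

It is asked in \cite[Question~5.4.4]{FK18} whether the automorphisms of a finitely generated associative algebra are locally closed among its endomorphisms. Example~\ref{noncomm.exa} gives a negative answer. Section~\ref{tame.sec} treats the other result announced in the abstract of \cite{FK18}: a connected ind-group can have a proper closed subgroup with the same Lie algebra (Theorem~\ref{tame.thm}).

\section{Families of Endomorphisms}

\subsection{The ind-semigroup of endomorphisms}\label{End.subsec}
An \emph{ind-variety} is the union of an ascending sequence of varieties, each closed in the next. It is \emph{affine} if these varieties are affine. A subset is open, resp.\ closed, if its intersection with every term is. A map between ind-varieties is a \emph{morphism} if it sends every term of the source into some term of the target by a morphism of varieties.

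Write $A:=\OOO(X)=\kk[T_1,\dots,T_n]/I$. Let $x_i\in A$ be the class of $T_i$, and for $d\geq1$ let $A_d\subseteq A$ be the image of the polynomials of degree $\leq d$. Identifying $\phi$ with $(\phi^*x_1,\dots,\phi^*x_n)$, we see that $\End(X)$ is the union of the affine varieties
\[
\End(X)_d:=\{a\in(A_d)^n\mid p(a)=0\text{ for all }p\in I\}.
\]
An endomorphism $\phi$ is dominant if and only if $\phi^*$ is injective, and it is an automorphism if and only if $\phi^*$ is bijective.

Fix bases of the spaces $A_e$. For $\phi\in\End(X)_d$ let
\[
M_e(\phi):=\text{the matrix of }\phi^*\colon A_e\to A_{de}.
\]
Its entries are regular functions on $\End(X)_d$. In particular, composition is a morphism $\End(X)\times\End(X)\to\End(X)$.

If $Y$ is an affine variety, then a morphism $Y\times X\to X$ is an $n$-tuple of elements of some $\OOO(Y)\otimes A_d$ which satisfies the equations $I$. This is the same as a morphism $Y\to\End(X)_d$. Using finite affine covers we get the following.
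\begin{itemize}
\item[(U)] \emph{For every ind-variety $\YYY$, the morphisms $\YYY\to\End(X)$ correspond bijectively to the endomorphisms of $\YYY\times X$ over $\YYY$.}
\end{itemize}

\subsection{Generic freeness}
Recall \name{Dickson}'s Lemma, i.e.\ \name{Hilbert}'s Basis Theorem for monomial ideals: every subset $E\subseteq\NN^m$ has a finite subset $E_0$ such that $E\subseteq E_0+\NN^m$.

\begin{lemma}\label{free.lem}
Let $R$ be a domain, $C$ a finitely generated commutative $R$-algebra, and $B\subseteq C$ a finitely generated subalgebra. Then there is a nonzero $f\in R$ such that $C_f/B_f$ is a free $R_f$-module.
\end{lemma}

\begin{proof}
Choose generators $z_1,\dots,z_m$ of $C$ such that $z_1,\dots,z_s$ generate $B$. For $\alpha,\beta\in\NN^m$ write $\beta<\alpha$ if the last nonzero entry of $\alpha-\beta$ is positive. This is a well-ordering compatible with addition, and $\NN^s\times\{0\}$ is an initial segment. Call $\alpha$ \emph{redundant} if
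\[
rz^\alpha\in\sum_{\beta<\alpha}Rz^\beta\quad\text{for some nonzero }r\in R.
\]
Multiplying by $z^\gamma$ shows that the same $r$ then works for $\alpha+\gamma$. By \name{Dickson}'s Lemma, finitely many $r$ therefore suffice for all redundant exponents. Let $f$ be their product.

By induction along the well-ordering, every $z^\alpha\in C_f$ is an $R_f$-linear combination of monomials $z^\beta$ with $\beta\leq\alpha$ and $\beta$ not redundant. The non-redundant monomials are linearly independent in $C_f$, because a nontrivial relation, multiplied by a high power of $f$, would make its largest exponent redundant. Hence they form a basis of $C_f$, and those with exponent in $\NN^s\times\{0\}$ form a basis of $B_f$. The others give a basis of $C_f/B_f$.
\end{proof}

\subsection{Irreducible families}

\begin{proposition}\label{family.prop}
Let $S\subseteq\End(X)_d$ be closed and irreducible.
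\begin{enumerate}
\item If the non-dominant elements are dense in $S$, then no element of $S$ is dominant.
\item If the automorphisms are dense in $S$, then there is an $e\geq1$ such that $x_1,\dots,x_n\in\phi^*(A_e)$ for every dominant $\phi\in S$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $R:=\OOO(S)$, and let $\Phi\colon R\otimes A\to R\otimes A$ be the comorphism of $(\phi,x)\mapsto(\phi,\phi(x))$. This is a homomorphism of $R$-algebras which reduces to $\phi^*$ modulo the maximal ideal of $\phi\in S$. The induced map $R\otimes A_e\to R\otimes A_{de}$ has the matrix $M_e$, with entries restricted to $S$. By Lemma~\ref{free.lem}, applied to the image of $\Phi$, there is a nonzero $f\in R$ such that $\Coker\Phi_f$ is a free $R_f$-module.

Since $R$ is a domain and the rank of a matrix is detected by its minors, we have:
\begin{itemize}
\item[$(*)$] \emph{If the columns of a matrix over $R$ are linearly dependent over $R$, then their values at any point of $S$ are linearly dependent over $\kk$.}
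\end{itemize}
\ps
(1) If $\Phi$ were injective, then $\Phi_f$ would be a split injection of $R_f$-modules, its cokernel being free. Then $\phi^*$ would be injective whenever $f(\phi)\neq0$, contrary to the assumption. Hence $\Phi$ has a nonzero kernel on some $R\otimes A_e$, i.e.\ the columns of $M_e$ are dependent over $R$. By $(*)$, $\phi^*$ has a nonzero kernel for all $\phi\in S$.
\ps
(2) Choose an automorphism $\psi\in S$ with $f(\psi)\neq0$. The fiber of the free module $\Coker\Phi_f$ at $\psi$ is $\Coker\psi^*=0$, and so $\Coker\Phi_f=0$. Thus there are $\ell,e\geq1$ such that $f^\ell\otimes x_i\in\Phi(R\otimes A_e)$ for all $i$. View $x_i\in A_{de}$ as a column. Then the columns of the extended matrix $(M_e\mid x_i)$ are dependent over $R$. By $(*)$, the columns of $(M_e(\phi)\mid x_i)$ are dependent for all $\phi\in S$. If $\phi$ is dominant, then the columns of $M_e(\phi)$ are independent, hence $x_i$ lies in their span $\phi^*(A_e)$.
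\end{proof}

\section{The Automorphism Group}

\subsection{Proof of Theorem~\ref{main.thm}}\label{proof.subsec}
Fix $d\geq1$ and set $\Aut(X)_d:=\Aut(X)\cap\End(X)_d$. Recall that a dense subset of a variety meets every irreducible component in a dense subset.
\ps
(a) Let $N\subseteq\End(X)_d$ be the set of non-dominant elements. By Proposition~\ref{family.prop}(1), every irreducible component of $\overline N$ lies in $N$. Hence $N$ is closed.
\ps
(b) Let $Z$ be the closure of $\Aut(X)_d$ in $\End(X)_d$. Proposition~\ref{family.prop}(2), applied to the finitely many irreducible components of $Z$, gives an $e$ such that $x_1,\dots,x_n\in\phi^*(A_e)$ for every dominant $\phi\in Z$. For such a $\phi$ the map $\phi^*$ is bijective, and $\phi^{-1}\in\End(X)_e$. In particular, $\Aut(X)_d=Z\cap\Dom(X)$. As $d$ is arbitrary, (a) and (b) prove (1).
\ps
(c) For $\phi\in\Aut(X)_d$, the element $h=(\phi^{-1})^*x_i\in A_e$ solves the linear system $M_e(\phi)h=x_i$, whose matrix has independent columns. So $\Aut(X)_d$ is covered by the open sets on which some minor of $M_e$ of size $\dim A_e$ does not vanish. On each of them $h$ depends regularly on $\phi$, by \name{Cramer}'s rule. Thus $\phi\mapsto\phi^{-1}$ is a morphism, and $\Aut(X)$ is an ind-group. The morphism $\phi\mapsto(\phi,\phi^{-1})$ onto the affine ind-variety $\AAA(X)$ is inverse to the first projection. This proves (2).
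\ps
(d) By (U), an automorphism of $\YYY\times X$ over $\YYY$ defines a morphism $\YYY\to\End(X)$ with values in $\Aut(X)$. Conversely, if $y\mapsto\phi_y$ is a morphism $\YYY\to\Aut(X)$, then so is $y\mapsto\phi_y^{-1}$, by (c). The two corresponding endomorphisms of $\YYY\times X$ are inverse to each other. This proves (3).\qed
\ps
For affine $X$, the statement on families mentioned in the introduction is now a consequence of the theorem, cf.\ \cite[Corollary~5.2.2]{FK18}.

\begin{corollary}
Let $X$ be an affine variety and $Y$ a variety. Let $\Psi=(\Psi_y)_{y\in Y}$ be an endomorphism of $Y\times X$ over $Y$ such that all $\Psi_y$ are dominant. If $\Psi_y$ is invertible for a dense set of points $y$, then $\Psi$ is invertible.
\end{corollary}

\begin{proof}
The preimage of $\Aut(X)$ under the morphism $Y\to\Dom(X)$ is closed and dense, hence equal to $Y$. Now apply Theorem~\ref{main.thm}(3).
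\end{proof}

\subsection{Other algebras}

\begin{remark}
We never used that $A$ is reduced. For every finitely generated commutative $\kk$-algebra, the same proof shows that the injective endomorphisms form an open set, that the automorphisms are closed in it, and that inversion is a morphism.
\end{remark}

Commutativity was used in Lemma~\ref{free.lem}, and it cannot be omitted. For a finitely generated associative algebra $\Lambda$, the ind-variety $\End(\Lambda)$ is defined as in Section~\ref{End.subsec}, by the images of a set of generators.

\begin{example}\label{noncomm.exa}
Let $\kk$ have characteristic zero. We start with the algebra $D:=\kk[x,(x+j)^{-1}\mid j\in\ZZ]$ from the end of \cite[Section~4.1]{FK18}. For $a\in\kk$, the element $x+a$ is a unit of $D$ exactly when $a\in\ZZ$. The skew Laurent algebra
\[
L:=\bigoplus_{i\in\ZZ}Du^i,\qquad u\,p(x)=p(x+1)\,u,
\]
is generated by $x^{\pm1}$ and $u^{\pm1}$. So the free product $\Lambda:=L*_\kk\kk[t]$ is finitely generated. Define $\phi_a\in\End(\Lambda)$ by $\phi_a|_L=\id$ and $\phi_a(t)=(x+a)t$.

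If $a\in\ZZ$, then $\phi_a$ is invertible. If $a\notin\ZZ$, then $L(x+a)\cap D=D(x+a)$ does not contain $1$. Now $\phi_a$ respects the grading by the degree in $t$, and it maps the component $LtL\simeq L\otimes L$ of degree one onto $L(x+a)\otimes L$. Hence $\phi_a$ is not surjective. The preimage of $\Aut(\Lambda)$ under the morphism $a\mapsto\phi_a$ is therefore $\ZZ$, which is not locally closed in $\A^1$. Thus \emph{$\Aut(\Lambda)$ is not locally closed in $\End(\Lambda)$.}
\end{example}

\section{Tame Automorphisms Fixing a Coordinate}\label{tame.sec}

\subsection{The statement}
Let $\kk$ have characteristic zero. An automorphism of $\A^3$ is \emph{tame} if it is a product of affine and triangular ones. Let $\GGG\subseteq\Aut(\A^3)$ be the closed subgroup of automorphisms of the form $(f,g,z)$, and let $\GGG^t\subseteq\GGG$ be the subgroup of the tame ones.

\begin{theorem}[{\cite[Theorem~17.3.1]{FK18}}]\label{tame.thm}
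The ind-group $\GGG$ is connected, $\GGG^t$ is a proper closed subgroup, and $\Lie\GGG^t=\Lie\GGG$.
\end{theorem}

This statement includes the existence of a non-tame automorphism. Like \cite{FK18}, we rely here on two results of \name{Shestakov} and \name{Umirbaev} \cite[Corollaries~8 and 9]{SU04}.
\begin{itemize}
\item[(SU1)] \emph{If $(f,g,z)$ is tame and not affine, then the degree of one of its components can be lowered by subtracting a polynomial in the other two.}
\item[(SU2)] \emph{The \name{Nagata} automorphism, which belongs to $\GGG$, is not tame.}
\end{itemize}
The main point is that $\GGG^t$ is closed. The descent in Lemma~\ref{descent.lem}, the jacobian condition and the use of projective space all come from \cite[Section~17.3]{FK18}. Arranging them into one projective variety of chains removes the length function, the uniqueness of predecessors and the computation of closures needed there.

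\subsection{Tame pairs}
Put $P:=\kk[x,y,z]$, $\fa:=xP+yP$ and $\{f,g\}:=f_xg_y-f_yg_x$. We have $\{f,g\}\in\kk^*$ for $(f,g,z)\in\GGG$. Call $(v,w)$ a \emph{tame pair} if $(v,w,z)\in\GGG^t$. Then $(w,v)$ and $(av+r(z),bw+s(v,z))$ are also tame pairs, for all $a,b\in\kk^*$ and all polynomials $r,s$. Let $W\subseteq P$ be the union of the subalgebras $\kk[v,z]$, where $(v,w)$ runs through the tame pairs.

\begin{lemma}\label{step.lem}
Let $f\in W\setminus\kk[z]$ and $g\in P$. If $\{f,g\}\in\kk$, then $g\in W$. If $\{f,g\}\in\kk^*$, then $(f,g)$ is a tame pair.
\end{lemma}

\begin{proof}
Write $f=p(v,z)$ and $g=q(v,w,z)$ with a tame pair $(v,w)$. Then $\{f,g\}=p_vq_w\{v,w\}$, where $p_v\neq0$ and $\{v,w\}\in\kk^*$. If $\{f,g\}=0$, then $q_w=0$, i.e.\ $g\in\kk[v,z]$. If $\{f,g\}\in\kk^*$, then $p_v,q_w\in\kk^*$. So $(f,g)=(av+r(z),bw+s(v,z))$ is a tame pair, and again $g\in W$.
\end{proof}

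\begin{lemma}\label{descent.lem}
Let $f\in\fa$ be a member of a tame pair, with $\deg f\geq2$. Then there is a tame pair $(f,g)$ with $g\in\fa$ and $\deg g<\deg f$.
\end{lemma}

\begin{proof}
Choose a tame pair $(f,g)$ with $\deg g$ minimal. Subtracting $g(0,0,z)$ we can assume that $g\in\fa$. The degrees of $g$ and of $z$ cannot be lowered, so (SU1) gives a polynomial $p$ with $\deg(f-p(g,z))<\deg f$. The leading form of $g$ lies in $\fa$, hence is transcendental over $\kk(z)$. Therefore every term $g^iz^j$ occurring in $p(g,z)$ has degree at most $\deg p(g,z)=\deg f$.

Suppose that $\deg g\geq\deg f$. Then $p(g,z)=cg+q(z)$ with $c\in\kk$. Since $f-cg\in\fa$ has no monomial in common with $q(z)$, we get $\deg(f-cg)<\deg f$. Thus $c\neq0$, and the tame pair $(f,f-cg)$ contradicts the choice of $g$.
\end{proof}

\subsection{Proof of Theorem~\ref{tame.thm}}
(a) Fix $d\geq1$ and put $V:=\{f\in\fa\mid\deg f\leq d\}$. A \emph{chain} is a sequence $f_0,\dots,f_d$ in $V\setminus\{0\}$ such that $f_0\in\kk x$ and $\{f_{i-1},f_i\}\in\kk$ for $1\leq i\leq d$. The chains define a closed subset of the projective variety $\PP(V)^{d+1}$, so their last terms form a closed subset $F\subseteq V\setminus\{0\}$.

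Let $(f,g,z)\in\GGG$ have degree $\leq d$, and put $f^\circ:=f-f(0,0,z)\in V\setminus\{0\}$. We claim that $(f,g,z)$ is tame if and only if $f^\circ\in F$. If it is tame, then at most $d-1$ applications of Lemma~\ref{descent.lem} lead from $f^\circ$ to a linear form $\ell$, and $\{x,\ell\}\in\kk$. Repeating $x$ if necessary, we obtain a chain ending in $f^\circ$. Conversely, all terms of a chain lie in $W$, by Lemma~\ref{step.lem}. So if $f^\circ\in F$, then $f\in W\setminus\kk[z]$, and $(f,g)$ is a tame pair by the same lemma. Hence $\GGG^t$ is closed in $\GGG$. It is a proper subgroup by (SU2).
\ps
(b) Since $\{f,g\}\in\kk$ on $\GGG$, every vector in $\Lie\GGG=T_{\id}\GGG\subseteq P^3$ has the form $(a,b,0)$ with $a_x+b_y\in\kk$. The space of these vectors is spanned by $(x,0,0)$ and the vectors $(h_y,-h_x,0)$, $h\in P$. It suffices to take $h=z^j(x+cy)^m$ with $c\in\kk$, because these polynomials span $P$. The vector $(x,0,0)$ is tangent to the curve $(tx,y,z)$ in $\GGG^t$. The vector $(h_y,-h_x,0)$ is tangent to the line $(x+th_y,y-th_x,z)$, whose points are triangular in the coordinates $y,x+cy,z$ and hence lie in $\GGG^t$. Thus $\Lie\GGG^t=\Lie\GGG$.
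\ps
(c) Translations connect any element of $\GGG$ to some $\phi\in\GGG$ with $\phi(0)=0$. The map $t\mapsto(t^{-1}\id)\circ\phi\circ(t\id)$ extends to a morphism $\A^1\to\GGG$ which joins $\phi$ to its linear part. The latter lies in the connected group $\GGG\cap\GL_3\simeq\GL_2\ltimes\kk^2$. Hence $\GGG$ is connected.\qed

\end{document}
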